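# Onsager–Machlup functionals of infinite product measures: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayanbayev, Klebanov, Lie and Sullivan determined the Onsager–Machlup functionals of a class of countable product measures on weighted $\ell^p$ spaces. We give a short, self-contained proof of their theorem. Moving the centre of a ball one coordinate at a time places the ratio of ball probabilities between two infinite products of ratios of interval probabilities, and the theorem follows by passing to the limit in each factor. We also recover their equicoercivity and $\Gamma$-convergence results, and show that their formula does not extend to Besov measures with $p>2$.

**Keywords.** Bayesian inverse problems • maximum a posteriori estimation • Onsager–Machlup functional • product measures • small ball probabilities

**2020 Mathematics Subject Classification.** 60B11 • 28C20 • 49J45 • 62F15

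## 1 Introduction

In a Bayesian inverse problem, a maximum a posteriori (MAP) estimator is meant to be a most probable value of the unknown. On an infinite-dimensional space there is no Lebesgue density to maximise, so points are compared through the masses of small balls around them. An Onsager–Machlup (OM) functional records the limiting ratios of these masses. For a product of one-dimensional measures, its natural candidate is the sum of the one-dimensional negative log-densities.

The main theorem of Ayanbayev et al. (2022b, Theorem 4.10) justifies this candidate for a class of measures that includes Gaussian, Cauchy and Besov-$p$ priors with $1\le p\le2$. We refer to that paper as [AKLS] and use the numbering of its arXiv version. Its proof rests on seven lemmas. It integrates out coordinates successively, which produces recursively defined weights whose symmetry and monotonicity must be tracked. It also splits off a leading block of coordinates and treats it through Lebesgue volumes.

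The main contribution of this paper is a proof of the same theorem, stated as Theorem 4.3, that needs neither device. We *freeze* all coordinates but one. The section of a ball is then an interval, and moving the centre along the free coordinate translates this interval without changing its length. Hence all estimates concern a single function of two real variables, the ratio of the masses of a shifted and a centred interval. The whole proof is in Section 4.1 and uses only calculus, Fubini's theorem and dominated convergence.

As a complement, we show that the restriction on the centre in the theorem cannot be dropped. This disproves Conjecture 4.12 of [AKLS].

Section 2 reviews earlier work and Section 3 fixes notation. Section 4 contains the theorem, its proof and its applications, and Section 5 concludes. The counterexamples are verified in Appendix A, on which the main proof does not depend.

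## 2 Overview of related work

The OM functional of a Gaussian measure is classical; see Bogachev (1998, Corollary 4.7.8), and Shepp and Zeitouni (1992) for Wiener measure under general norms. Its connection with MAP estimation was developed by Dashti et al. (2013), Helin and Burger (2015) and Ayanbayev et al. (2022a). Agapiou et al. (2018, Theorem 3.9) treated Besov-1 measures. We know of no proof of the general product theorem other than that of [AKLS].

Several ingredients below have earlier sources. Working coordinatewise, and expanding an even function of the shift to second order, are both ideas of [AKLS]. Lemma 4.4(a) contains the one-dimensional case of the inequality of Anderson (1955). The symmetrisation in Lemma 4.4(c) is used for the densities proportional to $e^{-|u|^p}$ in [AKLS, Lemma B.10]. The lower bound it yields for such measures was obtained earlier by Agapiou et al. (2021, Proposition 2.11).

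Comparisons of small ball probabilities through infinite products also occur for changes of scale (Gao et al., 2003), and the Laplace transform used in Appendix A is a standard tool for such probabilities (Lifshits, 1997). The simplification here comes from the two-sided bound of Lemma 4.5, which treats all coordinates alike and holds at every radius.

## 3 Preliminaries and notation

For $1\le p<\infty$ and $\alpha\in\mathbb R_{>0}^{\mathbb N}$, let $\ell^p_\alpha$ be the separable Banach space of real sequences with
$$
\|x\|^p:=\sum_{k\in\mathbb N}|x_k/\alpha_k|^p<\infty .
$$
We write $B_r(h)$ for its open balls. These are also Borel subsets of $\mathbb R^{\mathbb N}$, because the sum above is a Borel function there.

**Definition 3.1.** Let $\mu$ be a Borel probability measure on a metric space $X$. Let $I\colon X\to\mathbb R\cup\{+\infty\}$ be finite exactly on a nonempty set $E\subseteq\operatorname{supp}\mu$. We call $I$ an **extended OM functional** for $\mu$ if
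$$
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(y))}=e^{I(y)-I(x)}\qquad\text{for all }x,y\in E,
$$
and **property $M(\mu,E)$** holds. The latter means that, for some $y\in E$, the same ratio tends to $0$ for every $x\notin E$.

We use the convention $e^{-\infty}=0$.

## 4 OM functionals for product measures

We keep the labels of [AKLS] for the hypotheses. Their condition (A4) plays no part in the theorem.

**Assumption 4.1.** Let $\mu=\bigotimes_{k\in\mathbb N}\mu_k$ be a product probability measure on $\mathbb R^{\mathbb N}$. We consider the following conditions.

- **(A1)** $\mu(X)=1$ for $X=\ell^p_\alpha$, and $\mu$ is regarded as a measure on $X$.
- **(A2)** $\rho$ is a continuous, even probability density on $\mathbb R$ that is strictly decreasing on $[0,\infty)$. In particular, $\rho>0$.
- **(A3)** $\mu_k$ has density $\gamma_k^{-1}\rho(\gamma_k^{-1}(\,\cdot-m_k))$, where $\gamma\in\mathbb R_{>0}^{\mathbb N}$ and $m\in X$.
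- **(A5)** $\rho\in C^2(\mathbb R)$ and $\rho''\in L^1(\mathbb R)$.
- **(A6′)** The function $x\mapsto-\log\rho(\sqrt x)$ is concave on $[0,\infty)$.

Condition (A6) of [AKLS] asks that $\mu$ be a Besov measure with $1\le p\le2$. In that case $\rho(u)\propto e^{-|u|^p}$, so (A6) implies (A6′).

**Definition 4.2.** Under (A1)–(A3), put $\mathfrak q(u):=\log\rho(0)-\log\rho(u)\ge0$ and
$$
\mathfrak q_{\gamma,m}(h):=\sum_{k\in\mathbb N}\mathfrak q\Bigl(\frac{h_k-m_k}{\gamma_k}\Bigr),\qquad
E_{\gamma,m}:=\{h\in X\mid \mathfrak q_{\gamma,m}(h)<\infty\}.
$$

**Theorem 4.3** (OM functional of a product measure). *Assume (A1)–(A3). Then $\mu(B_r(m))>0$ for all $r>0$, and the following statements hold.*

*(a) For every $h\in X$,*
$$
\limsup_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(m))}\le e^{-\mathfrak q_{\gamma,m}(h)}. \tag{4.1}
$$
*Consequently, property $M(\mu,E_{\gamma,m})$ holds, and every extended OM functional $I$ for $\mu$ with $I(m)=0$ satisfies $I\ge\mathfrak q_{\gamma,m}$.*

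*(b) Let $h\in X$. If (A5) holds and $h\in m+\ell^2_\gamma$, or if (A6′) holds, then*
$$
\liminf_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(m))}\ge e^{-\mathfrak q_{\gamma,m}(h)}. \tag{4.2}
$$

*(c) If (A5) holds and $E_{\gamma,m}\subseteq m+\ell^2_\gamma$, or if (A6′) holds, then $\mathfrak q_{\gamma,m}$ is an extended OM functional for $\mu$.*

In [AKLS], both bounds are written with "lim", and the proof there bounds the upper and lower limits as we do. This is the only possible reading of (4.1), since under (A1)–(A3) alone the limit need not exist (Example A.3).

### 4.1 Proof of Theorem 4.3

For $t\in\mathbb R$, define
$$
F(s,t):=\int_{t-s}^{t+s}\rho(u)\,\mathrm du\quad(s\ge0),\qquad R(s,t):=\frac{F(s,t)}{F(s,0)}\quad(s>0).
$$
Both functions are even in $t$.

**Lemma 4.4** (Intervals). *Assume (A2), and let $s>0$ and $t\in\mathbb R$.*

*(a) We have $0<R(s,t)\le1$, and $R(s,t)\to e^{-\mathfrak q(t)}$ as $s\searrow0$.*

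*(b) Under (A5), $R(s,t)\ge1-Ct^2$, where $C$ depends only on $\rho$.*

*(c) Under (A6′), $R(s,t)\ge e^{-\mathfrak q(t)}$.*

**Proof.** (a) For $t\ge0$ we have $\partial_tF(s,t)=\rho(t+s)-\rho(t-s)\le0$, because $|t-s|\le t+s$. Hence $R\le1$. Continuity of $\rho$ gives $R(s,t)\to\rho(t)/\rho(0)$.

(b) Let $A:=\max\{2\max_{[-2,2]}|\rho''|,\ \|\rho''\|_{L^1}\}$. For $|t|\le1$,
$$
|\partial_t^2F(s,t)|=\Bigl|\int_{t-s}^{t+s}\rho''(u)\,\mathrm du\Bigr|\le A\min\{s,1\},\qquad F(s,0)\ge2\rho(1)\min\{s,1\}.
$$
Since $\partial_tF(s,0)=0$, Taylor's theorem gives $R(s,t)\ge1-At^2/(4\rho(1))$ for $|t|\le1$. Taking $C:=\max\{1,A/(4\rho(1))\}$ covers $|t|>1$ as well.

(c) The function $g(x):=\mathfrak q(\sqrt x)$ is concave with $g(0)=0$, and hence subadditive. Therefore
$$
\tfrac12\bigl(\mathfrak q(u+t)+\mathfrak q(u-t)\bigr)\le g(u^2+t^2)\le\mathfrak q(u)+\mathfrak q(t).
$$
The arithmetic–geometric mean inequality now gives $\frac12(\rho(u+t)+\rho(u-t))\ge e^{-\mathfrak q(t)}\rho(u)$. Integrate this over $u\in(-s,s)$. ∎

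Given $h\in X$ and $r>0$, write $t_k:=(h_k-m_k)/\gamma_k$, $w_k:=\gamma_k/\alpha_k$, and
$$
L_k(r):=\inf_{0<s\le r/w_k}R(s,t_k),\qquad U_k(r):=\sup_{0<s\le r/w_k}R(s,t_k).
$$
By Lemma 4.4(a), these numbers lie in $[0,1]$, and for each fixed $k$,
$$
\lim_{r\searrow0}L_k(r)=\lim_{r\searrow0}U_k(r)=e^{-\mathfrak q(t_k)}. \tag{4.3}
$$

**Lemma 4.5** (Balls). *Under (A1)–(A3), for all $h\in X$ and $r>0$, we have $\mu(B_r(m))>0$ and*
$$
\prod_{k\in\mathbb N}L_k(r)\le\frac{\mu(B_r(h))}{\mu(B_r(m))}\le\prod_{k\in\mathbb N}U_k(r). \tag{4.4}
$$

**Proof.** Let $h^{(k)}:=(h_1,\dots,h_k,m_{k+1},m_{k+2},\dots)$, so that $h^{(0)}=m$. Fix $k\ge1$ and freeze the coordinates $x_j$ with $j\ne k$. The sections of $B_r(h^{(k-1)})$ and $B_r(h^{(k)})$ in the variable $x_k$ are then the intervals
$$
\{|x_k-m_k|<\gamma_ks\}\qquad\text{and}\qquad\{|x_k-h_k|<\gamma_ks\},
$$
with the same value
$$
s=\frac1{w_k}\Bigl(r^p-\sum_{j\ne k}\bigl|(x_j-h^{(k)}_j)/\alpha_j\bigr|^p\Bigr)_+^{1/p}\in[0,r/w_k].
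$$
Their $\mu_k$-masses are $F(s,0)$ and $F(s,t_k)$, and
$$
L_k(r)F(s,0)\le F(s,t_k)\le U_k(r)F(s,0).
$$
Integrating over the frozen coordinates gives
$$
L_k(r)\,\mu(B_r(h^{(k-1)}))\le\mu(B_r(h^{(k)}))\le U_k(r)\,\mu(B_r(h^{(k-1)})).
$$

Chain these inequalities for $k=1,\dots,n$ and let $n\to\infty$. We have $h^{(n)}\to h$ in $X$. The sphere $\{\|x-h\|=r\}$ is $\mu$-null, because it meets each line parallel to the first axis in at most two points. Hence $\mu(B_r(h^{(n)}))\to\mu(B_r(h))$ by dominated convergence. This proves (4.4) with the denominator cleared.

In particular, $\mu(B_r(h))\le\mu(B_r(m))$ for all $h\in X$. Countably many balls of radius $r$ cover $X$, so $\mu(B_r(m))>0$. ∎

**Proof of Theorem 4.3.** We take limits in (4.4).

**Step 1: the upper bound.** Discard the factors $U_k(r)\le1$ with $k>n$. By (4.3), the upper limit of the ratio is at most $\exp(-\sum_{k\le n}\mathfrak q(t_k))$. Letting $n\to\infty$ proves (4.1).

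**Step 2: the lower bound.** Under (A6′), Lemma 4.4(c) gives $L_k(r)\ge e^{-\mathfrak q(t_k)}$ for all $k$ and $r$, which proves (4.2).

Under (A5), use Lemma 4.4(b) and the inequality $\prod(1-a_k)\ge1-\sum a_k$ for $a_k\in[0,1]$. They give $\prod_{k>n}L_k(r)\ge1-C\sum_{k>n}t_k^2$ for every $r$. By (4.3), the lower limit of the ratio is therefore at least
$$
\exp\Bigl(-\sum_{k\le n}\mathfrak q(t_k)\Bigr)\Bigl(1-C\sum_{k>n}t_k^2\Bigr).
$$
Since $h\in m+\ell^2_\gamma$ means that $\sum_kt_k^2<\infty$, letting $n\to\infty$ proves (4.2).

**Step 3: the consequences.** We have $m\in E_{\gamma,m}$, and the right-hand side of (4.1) vanishes outside $E_{\gamma,m}$. This is property $M(\mu,E_{\gamma,m})$. If $I$ is as in (a) and $I(h)<\infty$, then the ratio tends to $e^{-I(h)}$, so (4.1) gives $I(h)\ge\mathfrak q_{\gamma,m}(h)$.

Under the hypotheses of (c), the ratio tends to $e^{-\mathfrak q_{\gamma,m}(h)}>0$ for every $h\in E_{\gamma,m}$. Thus $E_{\gamma,m}\subseteq\operatorname{supp}\mu$, and dividing two such limits verifies Definition 3.1. ∎

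### 4.2 Equicoercivity and $\Gamma$-convergence

For completeness, we derive Theorems 4.13 and 4.14 of [AKLS]. Part (b) below follows their argument, while in part (a) a single continuous map replaces their compact operators.

A sequence $(I_n)$ is *equicoercive* if, for each $\tau\in\mathbb R$, one compact set contains all the sets $\{I_n\le\tau\}$. It *$\Gamma$-converges* to $I_\infty$ if, for every $x$, all sequences $x^{(n)}\to x$ satisfy $\liminf I_n(x^{(n)})\ge I_\infty(x)$, and some such sequence satisfies $\limsup I_n(x^{(n)})\le I_\infty(x)$.

We first note that (A1)–(A3) imply $\gamma\in X$. Choose $r$ with $\mu(B_r(m))\ge\frac34$ and $c>0$ with $F(c,0)\le\frac14$. For each $k$, the set $\{x\in B_r(m)\mid|x_k-m_k|>c\gamma_k\}$ has mass at least $\frac12$. Hence
$$
r^p\ge\int_{B_r(m)}\|x-m\|^p\,\mu(\mathrm dx)\ge\tfrac12c^p\|\gamma\|^p .
$$

**Theorem 4.6.** *For $n\in\mathbb N\cup\{\infty\}$, let $\mu^{(n)}$ satisfy (A1)–(A3) on a common space $X$, with parameters $\rho^{(n)},m^{(n)},\gamma^{(n)}$. Let $I_n$ be an extended OM functional for $\mu^{(n)}$ with $I_n(m^{(n)})=0$. Suppose that $m^{(n)}\to m^{(\infty)}$ and $\gamma^{(n)}\to\gamma^{(\infty)}$ in $X$.*

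*(a) If $\rho^{(n)}\to\rho^{(\infty)}$ pointwise, then $(I_n)$ is equicoercive.*

*(b) Suppose that $I_n=\mathfrak q^{(n)}_{\gamma^{(n)},m^{(n)}}$ for all $n\le\infty$, that $\mathfrak q^{(n)}\to\mathfrak q^{(\infty)}$ locally uniformly, and that $\mathfrak q^{(n)}\le\mathfrak q^{(\infty)}$ for large $n$. Then $I_n$ $\Gamma$-converges to $I_\infty$.*

**Proof.** Put $\Psi(n,v):=(m_k^{(n)}+\gamma_k^{(n)}v_k)_{k\in\mathbb N}$. For each $a>0$, this defines a continuous map from the compact product space $(\mathbb N\cup\{\infty\})\times[-a,a]^{\mathbb N}$ to $X$. Indeed,
$$
\|\Psi(n,v)-\Psi(n',v')\|\le\|m^{(n)}-m^{(n')}\|+a\|\gamma^{(n)}-\gamma^{(n')}\|+\bigl\|(\gamma_k^{(n')}(v_k-v_k'))_k\bigr\|,
$$
and the last term tends to $0$ as $v\to v'$ by dominated convergence.

(a) Each $\mathfrak q^{(n)}$ increases to infinity on $[0,\infty)$, and $\mathfrak q^{(n)}\to\mathfrak q^{(\infty)}$ pointwise. Given $\tau$, we can therefore choose $a$ with $\mathfrak q^{(n)}(a)>\tau$ for all $n$. By Theorem 4.3(a), $I_n(x)\le\tau$ implies $|x_k-m_k^{(n)}|\le a\gamma_k^{(n)}$ for all $k$. Thus $x$ lies in the compact range of $\Psi$.

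(b) If $x^{(n)}\to x$, then each summand of $I_n(x^{(n)})$ converges to the corresponding summand of $I_\infty(x)$. Fatou's lemma gives the lower bound. For the upper bound we may assume $I_\infty(x)<\infty$, in which case $x=\Psi(\infty,v)$ for a bounded sequence $v$. Then $\Psi(n,v)\to x$, and $I_n(\Psi(n,v))=\sum_k\mathfrak q^{(n)}(v_k)\le I_\infty(x)$ for large $n$. ∎

**Remark 4.7.** Let $S\colon X\to Z$ be a linear isometry into a Banach space, so that its range is closed. The push-forward $S_\#\mu$ gives $B_r(Sh)$ the mass $\mu(B_r(h))$, and gives no mass to small balls around points outside the range. Theorems 4.3 and 4.6 thus transfer to $Z$, with all functionals extended by $+\infty$ outside the range of $S$.

### 4.3 Application to Besov and Cauchy measures

The Besov-$p$ measure of smoothness $\sigma$ in dimension $d$ corresponds to
$$
\rho(u)\propto e^{-|u|^p},\qquad\gamma_k=k^{-\sigma/d-1/2+1/p},\qquad\alpha_k=k^{(1+\eta)/p}\gamma_k,
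$$
where $\eta>0$. Here $\sum_kw_k^p=\sum_kk^{-1-\eta}<\infty$, so $\|x-m\|^p$ has finite mean and (A1) holds. Cauchy measures correspond to $\rho(u)\propto(1+u^2)^{-1}$. Since $x^{p/2}$ for $p\le2$ and $\log(1+x)$ are concave, Theorem 4.3(c) covers both families through (A6′).

**Corollary 4.8.** *For $1\le p\le2$, the Besov-$p$ measure has the extended OM functional $\sum_k|(h_k-m_k)/\gamma_k|^p$. Any Cauchy measure satisfying (A1)–(A3) has the extended OM functional $\sum_k\log\bigl(1+(h_k-m_k)^2/\gamma_k^2\bigr)$.*

Conjecture 4.12 of [AKLS] asserts that, under (A1)–(A3) alone, the ratio of ball probabilities tends to $e^{-\mathfrak q_{\gamma,m}(h)}$ for every $h\in X$. For Besov measures with $p>2$, condition (A5) holds, so this is true on $m+\ell^2_\gamma$. It can fail outside that set.

**Proposition 4.9.** *Let $\mu$ be a Besov-$p$ measure with $p>2$. Let $1/p<\theta<1/2$ and $h_k:=m_k+\gamma_kk^{-\theta}$. Then $h\in E_{\gamma,m}$, but*
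$$
\liminf_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(m))}=0 .
$$
*In particular, $\mathfrak q_{\gamma,m}$ is not an extended OM functional for $\mu$.*

The proof is given in Appendix A.

## 5 Closing remarks

We have reduced the computation of the OM functional of a product measure to three elementary properties of the interval ratio $R$. The link is the inequality (4.4), which needs no smoothness of the density. Smoothness or concavity serves only to control the tail of the lower product uniformly in the radius.

Proposition 4.9 shows that some such control is necessary. It would be interesting to characterise the centres $h$ at which the formula holds in terms of $\rho$ and the weights $w_k$, and in particular to settle the remaining centres for Besov measures with $p>2$.

## Appendix A. Technical supporting results

Assume (A1)–(A3), fix $h\in X$, and write $Q(r):=\mu(B_r(h))/\mu(B_r(m))\in[0,1]$. For $a>0$ put $\pi_a(s):=aps^{p-1}e^{-as^p}$, so that $e^{-ay^p}=\int_y^\infty\pi_a(s)\,\mathrm ds$ for $y\ge0$. Define
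$$
\varphi(a,t):=\frac{\int e^{-a|u-t|^p}\rho(u)\,\mathrm du}{\int e^{-a|u|^p}\rho(u)\,\mathrm du}
=\frac{\int_0^\infty F(s,t)\pi_a(s)\,\mathrm ds}{\int_0^\infty F(s,0)\pi_a(s)\,\mathrm ds}\in(0,1],
\qquad
\Phi(\lambda):=\prod_{k\in\mathbb N}\varphi(\lambda w_k^p,t_k).
$$

**Lemma A.1.** *We have*
$$
\liminf_{r\searrow0}Q(r)\le\liminf_{\lambda\to\infty}\Phi(\lambda)\le\limsup_{\lambda\to\infty}\Phi(\lambda)\le\limsup_{r\searrow0}Q(r).
$$

**Proof.** By independence and Fubini's theorem,
$$
\Phi(\lambda)=\frac{\int e^{-\lambda\|x-h\|^p}\mu(\mathrm dx)}{\int e^{-\lambda\|x-m\|^p}\mu(\mathrm dx)}
=\frac{\int_0^\infty Q(r)\,\mu(B_r(m))\,\pi_\lambda(r)\,\mathrm dr}{\int_0^\infty\mu(B_r(m))\,\pi_\lambda(r)\,\mathrm dr}.
$$
Thus $\Phi(\lambda)$ is a weighted average of the bounded function $Q$. For any $\varepsilon>0$, the share of the weight on $r>2\varepsilon$ is at most $e^{-\lambda(2\varepsilon)^p}/\bigl(\mu(B_\varepsilon(m))e^{-\lambda\varepsilon^p}\bigr)$. This tends to $0$ as $\lambda\to\infty$. ∎

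**Lemma A.2.** *Suppose that $|t_k|\le1$ for all $k$ and that*
$$
\limsup_{\lambda\to\infty}\ \sum_{k\,:\,1\le\lambda w_k^p\le2}t_k^2=\infty. \tag{A.1}
$$
*Then $\liminf_{r\searrow0}Q(r)=0$.*

**Proof.** Let $c_1:=e^{-2\cdot3^p}$ and $c_2:=\min_{|y|\le1}(\rho(2+y)-\rho(3+y))>0$. Let $a\in[1,2]$ and $t\in[0,1]$. Then $\pi_a\ge c_1$ on $[2,3]$, the denominator of $\varphi$ is at most $1$, and $F(s,0)\ge F(s,t)$ for all $s$. Hence
$$
\begin{aligned}
1-\varphi(a,t)&\ge c_1\int_2^3\bigl(F(s,0)-F(s,t)\bigr)\,\mathrm ds
=c_1\int_0^t\!\int_2^3\bigl(\rho(s-v)-\rho(s+v)\bigr)\,\mathrm ds\,\mathrm dv\\
&=c_1\int_0^t\!\int_{-v}^v\bigl(\rho(2+y)-\rho(3+y)\bigr)\,\mathrm dy\,\mathrm dv\ \ge\ c_1c_2t^2 .
\end{aligned}
$$
Since $\varphi$ is even in $t$ and at most $1$, it follows that
$$
\Phi(\lambda)\le\exp\Bigl(-c_1c_2\sum_{k\,:\,1\le\lambda w_k^p\le2}t_k^2\Bigr).
$$
Now apply (A.1) and Lemma A.1. ∎

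**Proof of Proposition 4.9.** Here $t_k=k^{-\theta}$ and $w_k^p=k^{-1-\eta}$. Thus $h\in X$ and $\mathfrak q_{\gamma,m}(h)=\sum_kk^{-\theta p}<\infty$. For $\lambda=2n^{1+\eta}$, the sum in (A.1) runs over $n\le k\le2^{1/(1+\eta)}n$. It is therefore of order $n^{1-2\theta}\to\infty$, and Lemma A.2 applies. ∎

**Example A.3** (The limit in (4.1) need not exist). Let $\rho(u)\propto e^{-u^4}$, $p=1$, $m=0$ and $\gamma\equiv1$. Divide $\mathbb N$ into consecutive blocks of lengths $8^j$, $j\in\mathbb N$. On the $j$th block put $h_k:=2^{-j}$ and $w_k:=\omega_j$, where $0<\omega_j\le16^{-j}$ is chosen below.

Since $\sum_kw_k<\infty$, condition (A1) holds and $h\in X$. At $\lambda=1/\omega_j$ the sum in (A.1) is at least $2^j$, so $\liminf_{r\searrow0}Q(r)=0$.

We have $\Phi=\prod_jP_j$ with $P_j(\lambda):=\varphi(\lambda\omega_j,2^{-j})^{8^j}$. Dominated convergence gives $\varphi(a,t)\to1$ as $a\searrow0$. Since $\rho$ is bounded and continuous, $\varphi(a,t)\to e^{-t^4}$ as $a\to\infty$, so $P_j(\lambda)\to\exp(-2^{-j})$ as $\lambda\to\infty$. We can therefore choose $\omega_1,\lambda_1,\omega_2,\lambda_2,\dots$ in turn as follows:

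- take $\omega_j$ so small that $P_j(\lambda_i)\ge\exp(-2^{1-j})$ for all $i<j$;
- take $\lambda_j\ge j$ so large that $P_i(\lambda_j)\ge\exp(-2^{1-i})$ for all $i\le j$.

Then $\Phi(\lambda_j)\ge e^{-2}$ for every $j$, and Lemma A.1 gives $\limsup_{r\searrow0}Q(r)\ge e^{-2}$.
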